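\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Cc}{\mathcal{C}^\infty_{\mathrm{c}}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Lap}{\Delta_{\mathbb{S}^2}}

\title{\textbf{A Short Proof of the Resonance Expansion for Charged Klein-Gordon Fields Outside a De Sitter-Reissner-Nordstr\"om Black Hole}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
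\maketitle

\begin{abstract}
We give an elementary proof of Besset's theorem on the resonance expansion and the decay of the local energy for charged Klein-Gordon fields on the De Sitter-Reissner-Nordstr\"om metric. One integration by parts handles the horizons and the photon sphere together. The expansion is obtained for every charge and to every exponential order.
\end{abstract}

\section{Introduction}

When the cosmological constant is positive, the large time behaviour of linear waves outside a black hole is governed by resonances. For the De Sitter-Schwarzschild metric, the high frequency resonances were located by S\'a Barreto and Zworski \cite{SaZw97}, and the propagator was expanded in terms of them by Bony and H\"afner \cite{BoHa08}. Rotating black holes were then treated by Dyatlov \cite{Dy12} and Vasy \cite{Va13} with microlocal methods.

A charged field around a charged black hole is subject both to trapping at the photon sphere and to superradiance, that is, the lack of a positive conserved energy. Besset \cite[Thm.~4.2]{Be18} obtained the resonance expansion and the decay of the local energy in this setting, for a small product $s$ of the two charges. His proof continues the resolvent by means of the Mazzeo-Melrose theorem and the framework of \cite{GGH17}. It then estimates the resolvent in four zones, using complex scaling, a Grushin problem, Sj\"ostrand's description of barrier-top resonances \cite{Sj87}, a semiclassical Mourre theory and Martinez's resonance free domains.

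Here we prove this theorem without any of these tools. After multiplication by a suitable phase, and in a coordinate $y$ which is affine in $1/r$, the stationary equation is given by the operator
\[
L(z)=(\beta\partial_y+b-\ii z)^2-\partial_y^2+\omega^2+U
\]
on a compact interval. The angular momentum enters only through the \emph{constant} $\omega$. The function $\beta$ goes from $-1$ to $1$, and $\beta'>0$ \emph{everywhere}. Differentiating the equation $k$ times therefore creates a damping term $k\beta'$ on the whole interval, and one integration by parts gives an estimate which is uniform in $z$ and $\omega$. What remains of the trapping is a first order Euler equation, whose eigenvalues give the lattice of high frequency resonances. As for superradiance, the energy grows at most like $\ee^{C|s|t/\omega}$, and this is all that we need to know. The only results that we quote are textbook ones: well-posedness and finite speed of propagation in one space dimension, Frobenius series, interpolation of Sobolev norms and Plancherel's theorem.

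The argument gives somewhat more than \cite{Be18}. The expansion holds for all $s\in\R$, and the rate of decay of the remainder is not limited by the surface gravities. Smallness of $s$ serves only to exclude non-decaying modes, and growing modes do exist for some values of the parameters \cite{BeHa20}.

Let us say where the ideas come from. For $s=0$ our phase is the one used by Dolan and Ottewill \cite{DoOt09} to compute formal expansions of quasinormal modes; a transport equation which is singular at the photon sphere appears there too. The closest rigorous work is that of Mavrogiannis \cite{Ma21}, which builds on Holzegel and Kauffman \cite{HoKa20}. He uses the corresponding foliation of De Sitter-Schwarzschild, commutes once with a multiple of $\sqrt{1-\beta^2}\,\partial_y$, and combines this with a Morawetz estimate to prove exponential decay. We commute many times with $\partial_y$, which replaces the Morawetz estimate and also gives the expansion. Gaining damping at a horizon by repeated differentiation is the red-shift argument of Dafermos and Rodnianski \cite{DaRo08}, which Warnick \cite{Wa15} applied to resonances. We write it for a symmetric positive system in the sense of Friedrichs \cite{Fr58}; compare also \cite{Re15}. Operators which vanish on the unstable manifold of the trapped set were used in a related way in \cite{Dy16,DFG15}. Finally, our use of Plancherel's theorem is borrowed from the proof of the Gearhart-Pr\"uss theorem, see \cite{HeSj10}.

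\paragraph{Organization of the paper.} Section \ref{s:frame} recalls the equation and proves the energy estimate. Section \ref{s:mero} introduces $L(z)$ and the resonances. The main results are stated in Section \ref{s:main}. Section \ref{s:est} contains the high frequency analysis, and Section \ref{s:proof} the proof of the main theorem.

\paragraph{Notations.} We write $\N=\{0,1,\dots\}$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $D(\mu,\delta)$ for an open disc. Scalar products are antilinear in the first argument, and $\|\cdot\|$ is an $L^2$ norm or an operator norm. The letters $\chi,\tilde\chi$ denote elements of $\Cc(\R,\R)$. We fix an arbitrary $s_0>0$ and assume $|s|\le s_0$. The constants in $\lesssim$ and $\mathcal O(\cdot)$ never depend on $\ell$, $z$ or $t$. They do not depend on $s$ either, except in part (i) of Theorem \ref{t:main} and its proof.

\section{Functional framework}\label{s:frame}

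\subsection{The equation in the Regge-Wheeler coordinate}

Let $M,\Lambda>0$, $Q\in\R$ and
\[
F(r):=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda r^2}{3}.
\]
We assume that $F$ has four distinct real zeros (three if $Q=0$). The two largest, $0<r_-<r_+$, are the radii of the horizons. We set $\kappa_\pm:=\frac12\partial_rF(r_\pm)$ and $\kappa:=\min|\kappa_\pm|$. For a field of mass $m>0$, put
\[
V:=\frac1r,\qquad W_0:=\frac{F}{r^2},\qquad W_1:=\frac{F\partial_rF}{r}+m^2F.
\]
The function $W_0=V^2-2MV^3+Q^2V^4-\Lambda/3$ is a polynomial in $V$ whose roots are all real and simple. By Rolle's theorem,
\begin{equation}\label{e:rolle}
W_0\text{ has exactly one critical point }\rr\text{ in }[r_-,r_+],\text{ a non-degenerate interior maximum.}
\end{equation}
This is the radius of the photon sphere. For $\ell\in\N$ we set
\[
\Omega:=\sqrt{W_0(\rr)},\qquad \omega:=\Omega\,(\ell+\tfrac12)\ge\Omega/2 .
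\]
Define $x\in\R$ by $\dd x=\dd r/F$ and $x(\rr)=0$. On spherical harmonics of degree $\ell$, and after multiplication of the field by $r$, the charged Klein-Gordon equation reads
\[
(\partial_t-\ii sV)^2u+P_\ell u=0,\qquad P_\ell:=-\partial_x^2+\ell(\ell+1)W_0+W_1,
\]
where $s\in\R$ is the charge product. Since $\partial_x^2r=F\partial_rF$, we have
\begin{equation}\label{e:form}
\langle u,P_\ell u\rangle=\int_\R\Big(|r\partial_x(u/r)|^2+\big(\ell(\ell+1)W_0+m^2F\big)|u|^2\Big)\dd x .
\end{equation}

\subsection{The charge Klein-Gordon operator}

As in \cite{Be18} we study $\ee^{-\ii t\hat K}$ for $t\ge0$, where $\hat K$ acts on spherical harmonics of degree $\ell$ as
\[
\hat K_\ell:=\begin{pmatrix}sV&1\\P_\ell&sV\end{pmatrix}.
\]
The first component of $\ee^{-\ii t\hat K_\ell}u$ solves the above equation with $s$ replaced by $-s$. We need three norms on pairs $u=(u_0,u_1)$:
\begin{gather*}
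\|u\|_{\dot{\mathcal E}_\ell}^2:=\langle u_0,P_\ell u_0\rangle+\|u_1-sVu_0\|^2,\qquad |u|_\ell^2:=\langle u_0,P_\ell u_0\rangle+\|u_1\|^2,\\
\|u\|_\ell^2:=\|\partial_xu_0\|^2+\omega^2\|u_0\|^2+\|u_1\|^2 .
\end{gather*}
The energy space $\dot{\mathcal E}$ of \cite{Be18} is the orthogonal sum, over all spherical harmonics, of the completions $\dot{\mathcal E}_\ell$ for the first norm. By \eqref{e:form},
\begin{equation}\label{e:equiv}
\|\chi u\|_\ell\lesssim\|u\|_{\dot{\mathcal E}_\ell}\lesssim\|u\|_\ell,\qquad \|\chi u\|_\ell\lesssim|u|_\ell\lesssim\|u\|_\ell .
\end{equation}
It thus suffices to estimate operators with a cut-off on both sides on the space $\mathcal E_\ell:=H^1(\R)\oplus L^2(\R)$ with norm $\|\cdot\|_\ell$, and we shall do so. On this space $\hat K_\ell$, with domain $H^2\oplus H^1$, is a bounded perturbation of the self-adjoint free Klein-Gordon operator. It generates a group $T(t):=\ee^{-\ii t\hat K_\ell}$, which propagates supports at speed at most $1$.

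\begin{lemma}\label{l:energy}
There is $c>0$, independent of $\ell$ and $s$, such that $|T(t)u|_\ell\le\ee^{c|s|t/\omega}|u|_\ell$ for $t\geq0$. In particular $\|\chi T(t)\tilde\chi\|\lesssim\ee^{c|s|t/\omega}$.
\end{lemma}

\begin{proof}
Let $u\in H^2\oplus H^1$ and $v=T(t)u$. Since $\partial_xV=-W_0$,
\[
\frac{\dd}{\dd t}|v|_\ell^2=2s\,\Im\langle P_\ell v_0,Vv_0\rangle=-2s\,\Im\langle r\partial_x(v_0/r),W_0v_0\rangle .
\]
As $\omega^2W_0^2\lesssim\ell(\ell+1)W_0+m^2F$, this is at most $2c|s|\omega^{-1}|v|_\ell^2$ by \eqref{e:form}. We conclude by Gr\"onwall's lemma, density and \eqref{e:equiv}.
\end{proof}

\subsection{The quadratic pencil}

Set $\gamma:=1+2cs_0/\Omega$. We also have $\frac{\dd}{\dd t}\|v_0\|\le\|v_1\|$, so that $\|T(t)\|\le C_\ell(1+t)\ee^{(\gamma-1)t}$. Hence
\begin{equation}\label{e:laplace}
(\hat K_\ell-z)^{-1}=\ii\int_0^\infty\ee^{\ii zt}T(t)\,\dd t\qquad\text{for }\Im z\ge\gamma .
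\end{equation}
Write $\sigma:=z-sV$ and $p_\ell:=p_\ell(z,s):=P_\ell-\sigma^2$. Then $v=(\hat K_\ell-z)^{-1}f$ is given by
\begin{equation}\label{e:pencil}
v_0=p_\ell^{-1}(f_1+\sigma f_0),\qquad v_1=f_0+\sigma v_0 .
\end{equation}

\section{Meromorphic extension and resonances}\label{s:mero}

\subsection{Reduction to a compact interval}

We introduce
\[
y:=\frac1{\Omega^2}\Big(\frac1\rr-\frac1r\Big)\in I:=[y_-,y_+],\qquad \beta:=\operatorname{sgn}(y)\sqrt{1-W_0/\Omega^2},
\]
where $y_\pm:=y(r_\pm)$, so that $\partial_x=(1-\beta^2)\partial_y$. From now on a prime denotes $\partial_y$. By \eqref{e:rolle}, $\beta$ is real analytic near $I$ and
\begin{equation}\label{e:beta}
\beta'>0\ \text{ on }I,\qquad\beta(0)=0,\qquad\beta(y_\pm)=\pm1 .
\end{equation}
Differentiating $1-\beta^2=W_0/\Omega^2$ gives $\beta'(y_\pm)=|\kappa_\pm|$ and $\lambda:=\beta'(0)=\Omega\sqrt{1-2Q^2/\rr^2}$.

\begin{lemma}\label{l:conj}
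Let $\varphi(x):=\int_0^x\beta\sigma\,\dd x$ and $B:=\beta\partial_y+b$ with $b:=\frac12\beta'+\ii sV$. Then $\ee^{-\ii\varphi}p_\ell\,\ee^{\ii\varphi}=(1-\beta^2)L(z)$, where
\begin{align}
L(z)&=(B-\ii z)^2-\partial_y^2+\omega^2+U\label{e:L1}\\
&=\omega^2-z^2-2\ii zB+A,\qquad\qquad A:=B^2-\partial_y^2+U.\label{e:L2}
\end{align}
The function $U$ is analytic near $I$ and independent of $z$, $\ell$ and $s$.
\end{lemma}

\begin{proof}
The conjugation replaces $\partial_x$ by $\partial_x+\ii\beta\sigma$. Dividing by $1-\beta^2=W_0/\Omega^2$, we find
\begin{equation}\label{e:L0}
L(z)=-\partial_y(1-\beta^2)\partial_y-2\ii\beta\sigma\partial_y-\ii(\beta\sigma)'-\sigma^2+\Omega^2\big(\ell(\ell+1)+r\partial_rF+m^2r^2\big).
\end{equation}
On the other hand, $B-\ii z=\beta\partial_y+\frac12\beta'-\ii\sigma$ has the square
\[
\partial_y\beta^2\partial_y-2\ii\beta\sigma\partial_y-\ii(\beta\sigma)'-\sigma^2+\tfrac12\beta\beta''+\tfrac14\beta'^2 .
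\]
This gives the claim with $U=\Omega^2(r\partial_rF+m^2r^2-\frac14)-\frac12\beta\beta''-\frac14\beta'^2$.
\end{proof}

\subsection{Construction of the meromorphic extension}

By \eqref{e:L0}, the points $y_\pm$ are regular singular points of $L(z)$. We solve $L(z)e_\pm=0$ by a power series in $y-y_\pm$ with constant term $1$. The recursion for the $j$-th coefficient requires a division by
\[
j\big(j|\kappa_\pm|-\ii(z-s/r_\pm)\big),\qquad j\geq1,
\]
and the series converges near $y_\pm$, locally uniformly in the parameters (Frobenius' method, see \cite[Ch.~5]{Ol74}). We obtain solutions $e_\pm\in\mathcal C^\infty(I\setminus\{y_\mp\})$ which are meromorphic in $z\in\C$. For $\Im z>-\kappa$ they are holomorphic in $z$ and continuous in $(z,s)$. The functions $\psi_\pm:=\ee^{\ii\varphi}e_\pm$ solve $p_\ell\psi_\pm=0$. Let $\mathscr W_\ell(z,s):=\psi_+\partial_x\psi_--\psi_-\partial_x\psi_+$ be their Wronskian.

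\begin{proposition}\label{p:mero}
The operator $p_\ell^{-1}:L^2_{\mathrm c}(\R)\to H^2_{\mathrm{loc}}(\R)$ is holomorphic for $\Im z\geq\gamma$ and extends meromorphically to $\C$. In $\{\Im z>-\kappa\}$ its poles are the zeros of $\mathscr W_\ell$. If $f\in\Cc(]y_-,y_+[)$, then
\[
G(z)f:=\ee^{-\ii\varphi}p_\ell^{-1}\big(\ee^{\ii\varphi}(1-\beta^2)f\big)
\]
is meromorphic in $z$ with values in $\mathcal C^\infty(I)$, and $L(z)G(z)f=f$.
\end{proposition}

\begin{proof}
For $\Im z\ge\gamma$, $\psi_\pm$ decays exponentially as $x\to\pm\infty$. Thus $\mathscr W_\ell\ne0$, since otherwise $(\psi_+,\sigma\psi_+)$ would be an eigenvector of $\hat K_\ell$, contradicting \eqref{e:laplace}. The kernel of $p_\ell^{-1}$ is then
\[
\mathscr W_\ell^{-1}\,\psi_-(\min\{x_1,x_2\})\,\psi_+(\max\{x_1,x_2\}),
\]
which is meromorphic in $z\in\C$. Near $y_\pm$, the function $G(z)f$ is a meromorphic multiple of $e_\pm$.
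\end{proof}

The poles of $p_\ell^{-1}$ are the \emph{resonances}. We denote their set by $\Res(p_\ell)$ and put $\Res(p):=\bigcup_\ell\Res(p_\ell)$. In $\{\Im z>-\kappa\}$ they are the poles of $\chi p_\ell^{-1}\chi$ for any $\chi\neq0$, as in \cite{Be18}, because $\psi_\pm$ cannot vanish on an interval. By \eqref{e:pencil}, $\hat R_{\chi,\ell}(z):=\chi(\hat K_\ell-z)^{-1}\chi$ extends meromorphically to $\C$, with poles in $\Res(p_\ell)$.

The families $G(z)$ and $p_\ell^{-1}$ have the same poles, with the same orders. Taking Laurent coefficients in $L(z)G(z)f=f$, for a suitable $f$, we see that
\begin{equation}\label{e:state}
z\in\Res(p_\ell)\quad\Longrightarrow\quad L(z)\phi=0\ \text{ for some }\phi\in\mathcal C^\infty(I)\setminus\{0\}.
\end{equation}
If the pole is not simple, the next coefficient $w\in\mathcal C^\infty(I)$ satisfies
\begin{equation}\label{e:jordan}
L(z)w=-\partial_zL(z)\phi=(2z+2\ii B)\phi .
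\end{equation}

\begin{lemma}\label{l:mode}
If $\Im z\ge0$, then $\mathscr W_\ell(z,0)\ne0$.
\end{lemma}

\begin{proof}
Otherwise $e_+\in\mathcal C^\infty(I)$, and $u=\ee^{\ii\varphi}e_+$ solves $P_\ell u=z^2u$. If $\Im z>0$, then $u\in H^2(\R)$, which contradicts $P_\ell\ge0$. If $z$ is real, then $\Im(\bar u\,\partial_xu)$ is constant and tends to $\pm z|e_+(y_\pm)|^2$ as $x\to\pm\infty$. Since $e_+(y_+)=1$, this forces $z=0$. But then $u$ is bounded and $\partial_x(u/r)\to0$ at infinity. So \eqref{e:form} holds for $u$, and it gives $u=0$ because $m>0$.
\end{proof}

\section{Resonance expansion for the charged Klein-Gordon equation}\label{s:main}

At high frequency the resonances of $p_\ell$ are close to the set $\Gamma_\ell$ of \emph{pseudo-poles}
\[
\mu_n^\pm:=\pm\omega+\frac s\rr-\ii\lambda\big(n+\tfrac12\big),\qquad n\in\N .
\]

\begin{theorem}\label{t:loc}
Let $C>0$ and $0<\delta<\lambda/2$. There is $R>0$ such that the following holds for $|s|\le s_0$.
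\begin{enumerate}
\item Every $z\in\Res(p_\ell)$ with $\Im z\ge-C$ and $|z|+\ell\ge R$ satisfies $\operatorname{dist}(z,\Gamma_\ell)<\delta$.
\item If $\ell\ge R$, $\mu\in\Gamma_\ell$ and $\Im\mu\ge-C$, then $D(\mu,\delta)$ contains exactly one resonance of $p_\ell$, and it is a simple pole.
\end{enumerate}
\end{theorem}

This is proved in Subsection \ref{ss:count}. By Theorem \ref{t:est} below, on any compact set the $\hat R_{\chi,\ell}$ with $\ell$ large are holomorphic and uniformly bounded. Hence $\Res(p)$ is discrete, and the direct sum $\hat R_\chi(z)$ of the $\hat R_{\chi,\ell}(z)$ is meromorphic on $\dot{\mathcal E}$. For $z_j\in\Res(p)$, let $m_j$ be the largest order of $z_j$ as a pole of the $p_\ell^{-1}$, and set
\[
\Pi^\chi_{j,\alpha}:=\frac1{2\pi\ii}\oint\frac{(-\ii)^\alpha}{\alpha!}\hat R_\chi(z)(z-z_j)^\alpha\,\dd z,\qquad\alpha\in\N.
\]
The integral is over a small circle around $z_j$, run clockwise, as is appropriate for the resolvent $(\hat K-z)^{-1}$. It vanishes for $\alpha\ge m_j$. We define $\Pi^{\chi,\ell}_{j,\alpha}$ in the same way from $\hat R_{\chi,\ell}$.

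\begin{theorem}[Decay of the local energy]\label{t:main}
Let $\chi\in\Cc(\R,\R)$.
\begin{itemize}
\item[(i)] Let $s\in[-s_0,s_0]$, and let $\nu>0$ be such that $\Res(p)\cap\{\Im z=-\nu\}=\emptyset$. There is $N>0$, depending on $\nu$ and $s_0$ but not on $s$, with the following property. For $t\ge2$ and $u\in\dot{\mathcal E}$ with $\langle-\Lap\rangle^Nu\in\dot{\mathcal E}$,
\[
\chi\ee^{-\ii t\hat K}\chi u=\sum_{\substack{z_j\in\Res(p)\\\Im z_j>-\nu}}\ \sum_{\alpha<m_j}\ee^{-\ii z_jt}t^\alpha\,\Pi^\chi_{j,\alpha}u+E(t)u,
\]
where $\|E(t)u\|_{\dot{\mathcal E}}\lesssim\ee^{-\nu t}\|\langle-\Lap\rangle^Nu\|_{\dot{\mathcal E}}$. Moreover,
\[
\sum_{\substack{z_j\in\Res(p)\\\Im z_j>-\nu}}\ \sum_{\alpha<m_j}\big\|\Pi^\chi_{j,\alpha}\langle-\Lap\rangle^{-N}\big\|_{\dot{\mathcal E}\to\dot{\mathcal E}}<+\infty .
\]
\item[(ii)] There are $s_1,\varepsilon>0$ with the following property. Let $g$ be positive and increasing on $[0,+\infty[$, with $g(x)\to+\infty$ and $g(x)\le x$ for large $x$. Then for $|s|\le s_1$, $t$ large and $u\in\dot{\mathcal E}$ with $g(-\Lap)u\in\dot{\mathcal E}$,
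\[
\|\chi\ee^{-\ii t\hat K}\chi u\|_{\dot{\mathcal E}}\lesssim g(\ee^{\varepsilon t})^{-1}\|g(-\Lap)u\|_{\dot{\mathcal E}} .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{t:main} contains \cite[Thm.~4.2]{Be18}, whose part (i) assumes in addition that $s$ is small, that $\nu<\kappa$ and that $\nu$ avoids the pseudo-poles. The imaginary parts of the pseudo-poles printed in \cite[Thm.~4.1]{Be18} are half of ours; for $Q=s=0$ ours agree with \cite{HiZw24}. This has no bearing on Theorem \ref{t:main}, in which pseudo-poles do not appear.
\end{remark}

\section{Estimates for the cut-off resolvent}\label{s:est}

We fix $C_0>0$ and $0<\delta<\lambda/2$, and we set
\[
h:=(|z|^2+\omega^2)^{-1/2}.
\]
For some small $h_0>0$, we split the region $\{|\Im z|\le C_0,\ h\le h_0\}$ into
\begin{itemize}
\item zone I, where $|z|\notin[\omega/2,2\omega]$,
\item zone II, where $|z|\in[\omega/2,2\omega]$.
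\end{itemize}
The rest of the strip involves only bounded $z$ and finitely many $\ell$.

\begin{theorem}\label{t:est}
There are $k=k(C_0,s_0)\in\N$ and $h_0=h_0(C_0,s_0,\delta)>0$ such that, for every $\chi$:
\begin{enumerate}
\item if $z$ is in zone I, then $z\notin\Res(p_\ell)$ and $\|\hat R_{\chi,\ell}(z)\|\lesssim1$;
\item if $z$ is in zone II and $\operatorname{dist}(z,\Gamma_\ell)\ge\delta$, then $z\notin\Res(p_\ell)$ and $\|\hat R_{\chi,\ell}(z)\|\lesssim\omega^k$.
\end{enumerate}
\end{theorem}

In Subsections \ref{ss:basic}--\ref{ss:II}, $v\in\mathcal C^\infty(I)$ is arbitrary, $L=L(z)$, and norms are taken on $(I,\dd y)$. We freely use the interpolation inequality $\|v\|_{H^j}\lesssim\|v\|^{1-j/k}\|v\|_{H^k}^{j/k}$ for $0\le j\le k$.

\subsection{The basic estimate}\label{ss:basic}

\begin{lemma}\label{l:basic}
For every sufficiently large $k$, and for $|\Im z|\le C_0$,
\begin{equation}\label{e:basic}
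\|v\|_{H^k}\lesssim h\|Lv\|_{H^k}+\|v\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $S:=B-\ii z$ and $X:=(\omega v,\,v',\,Sv)$. By \eqref{e:L1},
\[
SX_1=\omega X_3,\qquad SX_2=X_3'-\beta'X_2-\frac{b'}{\omega}X_1,\qquad SX_3=X_2'-\omega X_1-\frac U\omega X_1+Lv .
\]
In other words,
\begin{gather*}
(\beta-J_1)X'+(\omega J_2-\ii z+Z)X=(0,0,Lv),\\
J_1:=\begin{pmatrix}0&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad J_2:=\begin{pmatrix}0&0&-1\\0&0&0\\1&0&0\end{pmatrix},
\end{gather*}
where the matrix $Z(y)$ and each of its derivatives are bounded uniformly in $\ell$, $s$ and $z$. The large terms $\omega J_2$ and $\ii z$ are constant in $y$. Hence $Y:=\partial_y^kX$ satisfies
\[
(\beta-J_1)Y'+(k\beta'+\omega J_2-\ii z+Z)Y=f,\qquad\|f\|\le\|Lv\|_{H^k}+C_k\|X\|_{H^{k-1}} .
\]
Take the real part of the scalar product with $Y$. The skew-symmetric matrix $J_2$ does not contribute, and
\[
\Re\langle Y,(\beta-J_1)Y'\rangle=\frac12\Big[Y^*(\beta-J_1)Y\Big]_{y_-}^{y_+}-\frac12\int_I\beta'|Y|^2\,\dd y .
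\]
The boundary term is non-negative, because $\beta(y_\pm)=\pm1$ and $-1\le J_1\le1$. Therefore
\[
\Big(\big(k-\tfrac12\big)\min_I\beta'-C_0-\sup_I|Z|\Big)\|Y\|\le\|f\| .
\]
By \eqref{e:beta}, the bracket is at least $1$ for large $k$. Interpolation then gives $\|X\|_{H^k}\lesssim\|Lv\|_{H^k}+\|X\|$.

Now $\omega v=X_1$ and $\ii zv=b\omega^{-1}X_1+\beta X_2-X_3$, so that $\|v\|_{H^k}\lesssim h\|X\|_{H^k}$. Also $h\|X\|\lesssim\|v\|_{H^1}$. Thus $\|v\|_{H^k}\lesssim h\|Lv\|_{H^k}+\|v\|_{H^1}$, and one more interpolation gives \eqref{e:basic}.
\end{proof}

It remains to remove $\|v\|$ from the right-hand side. We write $\|f\|_{k,h}:=\|f\|+h^k\|f\|_{H^k}$.

\subsection{Estimates in zone I}

Here $|\omega^2-z^2|\ge\frac35h^{-2}$, so \eqref{e:L2} gives $\|v\|\lesssim h^2\|Lv\|+h\|v\|_{H^1}+h^2\|v\|_{H^2}$. By interpolation (with $k\ge3$) and then by \eqref{e:basic},
\[
\|v\|\lesssim h^2\|Lv\|+h^k\|v\|_{H^k}\lesssim h\|Lv\|_{k,h}+h^k\|v\| .
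\]
For $h_0$ small we conclude that
\begin{equation}\label{e:zoneI}
\|v\|\lesssim h\|Lv\|_{k,h}.
\end{equation}

\subsection{Estimates in zone II}\label{ss:II}

Here $|z|$, $\omega$ and $h^{-1}$ are comparable. We write \eqref{e:L2} as
\begin{equation}\label{e:zeta}
L=-2\ii z(B-\zeta)+A,\qquad\zeta:=\frac{\ii}{2}\Big(z-\frac{\omega^2}z\Big),
\end{equation}
and note that $|\Re\zeta|\le\frac52C_0$. So we have to study the first order operator $B$. Set $b_n:=b(0)+n\lambda$, so that $\mu_n^\pm=\pm\omega-\ii b_n$.

\begin{lemma}\label{l:euler}
There are linear forms $c_n$, $n\in\N$, with $|c_n(v)|\lesssim\|v\|_{H^{n+1}}$ and $c_n(Bv)=b_nc_n(v)$, such that for each $j\in\N$, uniformly in $\Re\zeta\le\lambda j$,
\[
\|v\|\lesssim\|(B-\zeta)v\|_{H^{j+2}}+\sum_{n\le j}|c_n(v)| .
\]
\end{lemma}

\begin{proof}
The only zero of $\beta$ is the simple zero at $0$. The functions
\[
\rho(y):=y\exp\int_0^y\Big(\frac{\lambda}{\beta(\eta)}-\frac1\eta\Big)\dd\eta,\qquad a(y):=\exp\int_0^y\frac{b(0)-b(\eta)}{\beta(\eta)}\,\dd\eta
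\]
are therefore smooth on $I$. They satisfy $\beta\rho'=\lambda\rho$, $\rho'>0$ and $Ba=b_0a$. The substitution $v=a\,\tilde v(\rho)$ thus turns $B$ into $\lambda\rho\partial_\rho+b_0$. Let $c_n(v):=\partial_\rho^n\tilde v(0)$; the first two properties are clear.

Differentiate $f:=(\lambda\rho\partial_\rho+b_0-\zeta)\tilde v$ exactly $j+1$ times and integrate the resulting equation. This gives
\[
\tilde v^{(j+1)}(\rho)=\frac1\lambda\int_0^1\tau^{(b_j-\zeta)/\lambda}f^{(j+1)}(\tau\rho)\,\dd\tau .
\]
As $\Re(b_j-\zeta)\ge0$, we get $\|\tilde v^{(j+1)}\|_{L^\infty}\lesssim\|f\|_{H^{j+2}}$. Taylor's formula concludes the proof.
\end{proof}

Fix $j$ with $\lambda j\ge\frac52C_0$, and take $k\ge j+4$. By \eqref{e:zeta},
\[
\|(B-\zeta)v\|_{H^{j+2}}\lesssim h\|Lv\|_{H^k}+h\|v\|_{H^k}.
\]
The same bound holds for $|c_n(v)|=|c_n((B-\zeta)v)|/|b_n-\zeta|$ if $n\le j$ and $|\zeta-b_n|\ge\delta/2$.

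Suppose on the contrary that $|\zeta-b_n|<\delta/2$ for some $n\le j$, and choose the sign so that $\pm\Re z\ge0$. Then $|z\pm\omega|\ge|z|$, hence $|z\mp\omega|\le2|\zeta|\lesssim1$ and
\[
\zeta=\ii(z\mp\omega)-\frac{\ii(z\mp\omega)^2}{2z}=b_n+\ii(z-\mu_n^\pm)+\mathcal O(h).
\]
So $z\in D(\mu_n^\pm,\delta)$ if $h_0$ is small. These discs are pairwise disjoint.

We now insert Lemma \ref{l:euler} into \eqref{e:basic} and absorb the term $h\|v\|_{H^k}$. For each large $k$, and $h_0$ small, we obtain in zone II
\begin{align}
\|v\|_{H^k}&\lesssim h\|Lv\|_{H^k}&&\text{if }\operatorname{dist}(z,\Gamma_\ell)\ge\delta,\label{e:zoneII}\\
\|v\|_{H^k}&\lesssim h\|Lv\|_{H^k}+|c_n(v)|&&\text{if }z\in D(\mu_n^\pm,\delta).\label{e:disc}
\end{align}

\subsection{Proof of Theorem \ref{t:est}}

Put $k'=0$ in case 1 and $k'=k$ in case 2. By \eqref{e:zoneI} and \eqref{e:zoneII}, we have $\|v\|\lesssim h\omega^{k'}\|Lv\|_{k,h}$ for all $v\in\mathcal C^\infty(I)$. So $z$ is not a resonance, by \eqref{e:state}.

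We return to the variable $x$ and use the norms $\|f\|_{H^j_h}:=\|(1-h^2\partial_x^2)^{j/2}f\|$ on $\R$. Below, $f$ is smooth and supported in a fixed compact set. On such a set $\partial_x^j\ee^{\pm\ii\varphi}=\mathcal O(h^{-j})$. Taking $v=\ee^{-\ii\varphi}p_\ell^{-1}f$, which lies in $\mathcal C^\infty(I)$ by Proposition \ref{p:mero}, we get
\begin{equation}\label{e:smooth}
\|\chi p_\ell^{-1}f\|\lesssim h\omega^{k'}\|f\|_{H^k_h}.
\end{equation}

Ellipticity allows us to lower the regularity of $f$. We have $h^2p_\ell=1-h^2\partial_x^2+W$, where $W$ and each of its derivatives are uniformly bounded. Let $\phi:=(1-h^2\partial_x^2)^{-1}f$, and let $\tilde\chi=1$ near the support of $f$. Then
\[
h^2p_\ell(\tilde\chi\phi)=f+\tilde f,\qquad\tilde f:=W\tilde\chi\phi-h^2[\partial_x^2,\tilde\chi]\phi,\qquad\|\tilde f\|_{H^{j+1}_h}\lesssim\|f\|_{H^j_h}.
\]
By analytic continuation, $p_\ell^{-1}p_\ell$ is the identity on $\Cc(\R)$, so $p_\ell^{-1}f=h^2\tilde\chi\phi-p_\ell^{-1}\tilde f$. After $k+1$ such steps, \eqref{e:smooth} holds with $\|f\|_{H^{-1}_h}$ on the right-hand side. The interior elliptic estimate for $h^2p_\ell$ then yields
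\begin{equation}\label{e:rough}
\|\chi p_\ell^{-1}f\|_{H^1_h}\lesssim h\omega^{k'}\|f\|_{H^{-1}_h}.
\end{equation}

Finally, let $f=(f_0,f_1)$ and let $v$ be given by \eqref{e:pencil}. Set $w:=v_0+h^2\bar zf_0$ and
\[
\theta:=1-h^2\bar z\sigma=h^2(\omega^2+s\bar zV)=\mathcal O(h\omega).
\]
Then
\[
w=p_\ell^{-1}\big(f_1+h^2\bar zP_\ell f_0+\sigma\theta f_0\big),\qquad v_1=\sigma w+\theta f_0 .
\]
The bracket has $H^{-1}_h$ norm $\lesssim\|f\|_\ell$. By \eqref{e:rough}, $\|\chi v\|_\ell\lesssim h^{-1}\|\chi w\|_{H^1_h}+\|f\|_\ell\lesssim\omega^{k'}\|f\|_\ell$. The theorem follows by density.\qed

\subsection{Proof of Theorem \ref{t:loc}}\label{ss:count}

Take $C_0\ge\max\{\gamma,C+\lambda\}$. Part 1 follows from Theorem \ref{t:est}, since there is no resonance in $\{\Im z\ge\gamma\}$. For part 2, let $D:=D(\mu_n^\pm,\delta)$. Its closure lies in zone II for large $\ell$. We may use \eqref{e:disc} with both $k$ and $k+1$.

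Suppose that $D$ contains two distinct resonances $z_1,z_2$, or a multiple pole $z_1=z_2$. Let $\phi_1,\phi_2$ be given by \eqref{e:state}. By \eqref{e:disc} we have $c_n(\phi_1),c_n(\phi_2)\ne0$, and we can normalize $c_n(\phi_1)=1$, so that $\|\phi_1\|_{H^{k+1}}\lesssim1$. The equation
\[
L(z_2)w=(z_1+z_2+2\ii B)\phi_1
\]
has a solution in $\mathcal C^\infty(I)$: take $\phi_1/(z_1-z_2)$ if $z_1\ne z_2$, and use \eqref{e:jordan} otherwise. Subtracting a multiple of $\phi_2$, we may assume that $c_n(w)=0$. Then $\|w\|_{H^k}\lesssim1$ by \eqref{e:disc}. Applying $c_n$ to the equation and using \eqref{e:L2}, we find
\[
c_n(Aw)=z_1+z_2+2\ii b_n=\pm2\omega+\mathcal O(1).
\]
The left-hand side is bounded, so this is impossible for large $\ell$.

Suppose now that $D$ contains no resonance. Let $f$ be the product of $a\rho^n/n!$ with a cut-off equal to $1$ near $y=0$, so that $c_n(f)=1$. By \eqref{e:zoneII} on $\partial D$ and the maximum principle, $v:=G(\mu_n^\pm)f$ satisfies $\|v\|_{H^k}\lesssim\omega^{-1}$. At $z=\mu_n^\pm$ we have $\omega^2-z^2-2\ii zb_n=-b_n^2$. Hence
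\[
1=c_n(Lv)=-b_n^2c_n(v)+c_n(Av)=\mathcal O(\omega^{-1}),
\]
which is again impossible for large $\ell$.\qed

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We first deform the contour for a fixed $\ell$. Let $\tilde\chi=1$ near $\operatorname{Supp}\chi+[-1,1]$.

\begin{proposition}\label{p:contour}
Let $\nu>0$, and assume that $p_\ell$ has no resonance on the line $\{\Im z=-\nu\}$. Then for $t\ge2$,
\[
\Big\|\chi T(t)\chi-\sum_{\substack{z_j\in\Res(p_\ell)\\\Im z_j>-\nu}}\ \sum_{\alpha<m_j}\ee^{-\ii z_jt}t^\alpha\,\Pi^{\chi,\ell}_{j,\alpha}\Big\|\lesssim\ee^{-\nu t}\sup_{\Im z=-\nu}\|\hat R_{\tilde\chi,\ell}(z)\| .
\]
\end{proposition}

\begin{proof}
Set
\[
\Phi(z):=\int_0^1\ee^{\ii z\tau}T(\tau)\,\dd\tau,\qquad H(z):=\chi\Phi(z)\hat R_{\tilde\chi,\ell}(z)\Phi(z)\chi .
\]
For $\Im z\geq\gamma$, finite speed of propagation shows that $\tilde\chi$ can be dropped from $H$. Then \eqref{e:laplace} gives
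\[
H(z)=\ii\int_0^\infty\ee^{\ii zt}\vartheta(t)\,\chi T(t)\chi\,\dd t,
\]
where $\vartheta(t)$ is the area of $\{(\tau_1,\tau_2)\in[0,1]^2\mid\tau_1+\tau_2\le t\}$. The function $\vartheta$ is continuous, vanishes for $t\le0$ and equals $1$ for $t\ge2$. In particular $H-\hat R_{\chi,\ell}$ is entire.

For $u,w\in\mathcal E_\ell$ we have
\[
|\langle w,H(z)u\rangle|\le\|\hat R_{\tilde\chi,\ell}(z)\|\;\|(\chi\Phi(z))^*w\|_\ell\;\|\Phi(z)\chi u\|_\ell .
\]
In the strip $-\nu\le\Im z\le\gamma$, the first factor is bounded for large $|\Re z|$, by part 1 of Theorem \ref{t:est}. For $0\le\tau\le1$, Lemma \ref{l:energy} shows that $\chi T(\tau)=\chi T(\tau)\tilde\chi$ and $T(\tau)\chi=\tilde\chi T(\tau)\chi$ are uniformly bounded. By Plancherel's theorem, the last two factors have $L^2$ norms $\lesssim\|w\|_\ell$ and $\lesssim\|u\|_\ell$ on each horizontal line of the strip. They are also bounded in the strip, and tend to $0$ as $|\Re z|\to\infty$ by the Riemann-Lebesgue lemma. Thus for $t\ge2$,
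\[
\langle w,\chi T(t)\chi u\rangle=\frac1{2\pi\ii}\int_{\R+\ii\gamma}\ee^{-\ii zt}\langle w,H(z)u\rangle\,\dd z,
\]
and we may move the contour to $\R-\ii\nu$. The finitely many residues give the sum in the statement. The Cauchy-Schwarz inequality bounds the remaining integral.
\end{proof}

\paragraph{Proof of part (i).} Let $n_0:=\lfloor\nu/\lambda\rfloor+1$. Since $\Res(p)$ is countable, we can choose $\nu'\in[\lambda n_0,\lambda n_0+\lambda/4]$ such that the line $\{\Im z=-\nu'\}$ contains no resonance. Its distance to every $\Gamma_\ell$ is at least $\delta:=\lambda/4$. We apply Theorems \ref{t:loc} and \ref{t:est} with this $\delta$ and with $C=C_0=\max\{\gamma,\nu+2\lambda\}$. They give the following facts.
\begin{itemize}
\item On the line $\{\Im z=-\nu'\}$ we have $\|\hat R_{\tilde\chi,\ell}(z)\|\lesssim\omega^k$. (Where $h>h_0$, this holds by compactness.)
\item Each $p_\ell$ has finitely many resonances above this line. For large $\ell$ there are $2n_0$ of them, one in each disc $D(\mu_n^\pm,\delta)$ with $n<n_0$, and they are simple poles.
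\item For these simple poles, $\|\Pi^{\chi,\ell}_{j,0}\|\lesssim\omega^k$, by integration over the boundary of the disc.
\end{itemize}
We now use Proposition \ref{p:contour} with $\nu'$. The remainder is $\mathcal O(\omega^k\ee^{-\nu't})$. The resonances with $-\nu'<\Im z_j<-\nu$ contribute $\mathcal O(\omega^k\ee^{-\nu t})$, since only finitely many pairs $(\ell,z_j)$ carry powers of $t$, and we include them in $E(t)$. Take $N=k/2+1$. The bound on $E(t)$ follows from \eqref{e:equiv} and the orthogonality of spherical harmonics. The absolute convergence follows from $\sum_\ell\omega^{k-2N}<+\infty$.

\paragraph{Proof of part (ii).} Take $s_0=1$, $\delta=\lambda/4$ and $C_0=\max\{\gamma,\lambda\}$. By Theorem \ref{t:est}, a resonance of $p_\ell$ with $\Im z\ge-\lambda/4$ must satisfy $h>h_0$. This leaves finitely many $\ell$ and a bounded set of $z$. By Lemma \ref{l:mode} and the continuity of $\mathscr W_\ell$, there are therefore $s_1>0$ and $0<\nu<\min\{\kappa,\lambda/4\}$ such that, for $|s|\le s_1$, no resonance lies in $\{\Im z\ge-\nu\}$. Moreover $\|\hat R_{\tilde\chi,\ell}(z)\|\lesssim\omega^k$ on $\{\Im z=-\nu\}$, by Theorem \ref{t:est} and compactness.

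Proposition \ref{p:contour} now gives $\|\chi T(t)\chi\|\lesssim\omega^k\ee^{-\nu t}$ for $t\ge2$. This is bounded for $t\ge\omega$. For $t\le\omega$, Lemma \ref{l:energy} gives $\|\chi T(t)\chi\|\lesssim1$. Altogether,
\[
\|\chi T(t)\chi\|\lesssim\min\{1,\omega^k\ee^{-\nu t}\},\qquad t\ge2 .
\]
Let $\varepsilon:=\nu/(k+1)$ and let $t$ be large. If $\ell(\ell+1)\le\ee^{\varepsilon t}$, then $\omega^k\ee^{-\nu t}\lesssim\ee^{-\varepsilon t}\le1/g(\ee^{\varepsilon t})$. Otherwise $1\le g(\ell(\ell+1))/g(\ee^{\varepsilon t})$. Since $g\ge g(0)>0$, in both cases
\[
\|\chi T(t)\chi\|\lesssim\frac{g(\ell(\ell+1))}{g(\ee^{\varepsilon t})} .
\]
Summing over spherical harmonics and using \eqref{e:equiv} completes the proof.\qed

\end{document}
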